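\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Th}{Theorem}
\theoremstyle{remark}
\newtheorem{nt}{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\lrto}{\longrightarrow}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\diag}{diag}

\title{Second Chern numbers, higher adeles\\ and Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D.~V.~Osipov proved that the second Chern number of a vector bundle on a smooth projective surface is the product of the canonical lifts of its three adelic transition matrices to a central extension by $\Z$. We give a short proof of this theorem over an arbitrary field. Multiplying the lifts directly gives a difference of two Euler characteristics, and one exact sequence identifies this difference with the second Chern number.
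\end{abstract}

\section{Introduction}

In~\cite{Par} A.~N.~Parshin expressed the Chern classes of a vector bundle through the matrices that compare its trivializations at scheme points. His Chern numbers are sums of residues, so they lie in the ground field and lose information in positive characteristic. Integral constructions on surfaces, based on $K_2$-groups, are due to R.~Ya.~Budylin~\cite{Bu} and to T.~Chinburg, G.~Pappas and M.~J.~Taylor~\cite{CPT}.

D.~V.~Osipov~\cite{O17} found an integral construction without $K$-theory. Let $\E$ be a vector bundle of rank $n$ on a smooth projective surface $X$ over a perfect field, and let $\A$ be the adelic ring of $X$. Osipov defines a central extension $\tG$ of $G=GL_n(\A)$ by $\Z$ and modifies it to a second extension $\hG$. The transition matrices $\alpha_{02},\alpha_{21},\alpha_{10}$ of $\E$ have canonical lifts to $\hG$. Theorem~1 of~\cite{O17} says that the product of these lifts is independent of the trivializations and equals $c_2(\E)$.

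The proof in~\cite{O17} verifies a list of properties that characterize $c_2$. To do so, it describes $\hG$ over block triangular matrices and checks that all the splittings respect this description. It also expresses commutators in $\tG$ by symbols of two-dimensional local fields, applies Parshin's formula for the intersection index, and compares adeles before and after a blow-up. Independence of the trivializations is a further step.

The proof given here needs none of these steps, and it does not use the Riemann--Roch theorem. For arbitrary trivializations, and with $\F=\E^\vee$, we show that
\begin{equation}\label{main}
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}
=\chi(\oo_X^{n-1}\oplus\det\F)-\chi(\F)=c_2(\F)=c_2(\E).
\end{equation}
There are three points. First, the analogous product in $\tG$ is $\chi(\oo_X^n)-\chi(\F)$. Second, passing from $\tG$ to $\hG$ subtracts the same quantity for the bundle $\det\E\oplus\oo_X^{n-1}$. Third, when $\F$ is globally generated, the resulting difference counts the points at which $n-1$ general sections of $\F$ are dependent.

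The closest earlier work is Osipov's sequel~\cite{O22}. The formula $\nu-\mu=\chi$ of Proposition~\ref{munu} below is \cite[Prop.~1]{O22}; in rank one over a finite field it goes back to Osipov and Parshin~\cite[Lemma~3]{OP}. We reprove it by Weil's classical argument for curves. In~\cite{O22} the product in $\tG$ is evaluated in two ways in terms of Chern numbers, in order to derive the Riemann--Roch theorem, and the passage from $\tG$ to $\hG$ is described in terms of group cohomology. For the theorem on $c_2$, that paper refers to~\cite{O17}. A relation between an adelic $c_2$ and Euler characteristics on arithmetic surfaces is the subject of~\cite{CPT}. The second equality in~\eqref{main} is classical, and we include a proof. Our contribution is the direct derivation of the first equality, which rests on Lemma~\ref{subtract} and Proposition~\ref{tilde}.

Sections~\ref{adeles}--\ref{ext1} set up adeles, dimension theories and $\tG$. Section~\ref{euler} compares the two natural dimension theories. Sections~\ref{ext2} and~\ref{split} treat $\hG$ and the canonical splittings, and Section~\ref{chern} proves the theorem. From~\cite{O17} we take only the definitions.

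\section{Central extension and Euler characteristic}

\subsection{Parshin--Beilinson adeles}\label{adeles}

Throughout, $X$ is an irreducible smooth projective surface over a field $k$, with function field $K$. The letters $x$, $C$ and $D$ denote closed points, irreducible curves and divisors on $X$. We write $\chi(\F)=\sum_i(-1)^i\dim_kH^i(X,\F)$.

Let $\hat\oo_x$ and $\hat\oo_C$ be the completed local rings, and put $K_x=K\cdot\hat\oo_x$ and $K_C=K\cdot\hat\oo_C$. For $x\in C$, let $\oo_{x,C}$ be the product of the completed localizations of $\hat\oo_x$ at the formal branches of $C$, and let $K_{x,C}$ be its total ring of fractions.

A \emph{bundle in $K^n$} is a locally free subsheaf $\F$ of rank $n$ of the constant sheaf of columns $K^n$. Its stalks generate modules $\hat\F_x\subset K_x^n$, $\hat\F_C\subset K_C^n$ and $\F_{x,C}\subset K_{x,C}^n$ over $\hat\oo_x$, $\hat\oo_C$ and $\oo_{x,C}$.

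The adelic ring $\A\subset\prod_{x\in C}K_{x,C}$ consists of the families $(f_{x,C})$ for which there is a divisor $D$ with the following properties: every $f_{x,C}$ lies in $\oo_X(D)_{x,C}$, and for each $C$ and each integer $m$ we have $f_{x,C}\in\widehat{\oo_X(D)}_x+\oo_X(-mC)_{x,C}$ for almost all $x\in C$. Under the diagonal embeddings, $\A$ contains $\prod_x\widehat{\oo_X(D)}_x$ and $\prod_C\widehat{\oo_X(D)}_C$ for every $D$. Put
$$
\A_{01}=\A\cap\prod_CK_C,\qquad \A_{02}=\A\cap\prod_xK_x,\qquad \A_{12}=\A\cap\prod_{x\in C}\oo_{x,C}.
$$

Let $G=GL_n(\A)$ and $L_0=\A_{12}^n$. A \emph{lattice} is a subspace $gL_0\subset\A^n$ with $g\in G$. For a bundle $\F$ in $K^n$, put $L(\F)=\A^n\cap\prod_{x\in C}\F_{x,C}$. Then
\begin{equation}\label{cap}
L(\F)\cap\A_{01}^n=\prod_C\hat\F_C,\qquad L(\F)\cap\A_{02}^n=\prod_x\hat\F_x.
\end{equation}
Indeed, $K_C\cap\oo_{x,C}=\hat\oo_C$, and an element of $K_x$ with no pole along any branch of any curve through $x$ lies in the normal ring $\hat\oo_x$. In particular, $L(\F)\subset L(\F')$ if and only if $\F\subset\F'$.

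The definition of $\tG$ rests on two standard facts about adeles; see \cite{H}, \cite[Th.~1]{O07} and \cite[\S~2.1]{O22}.
\begin{itemize}
\item[(A1)] Let $\F\subset\F'$ be bundles in $K^n$, and let $\Q=\F'/\F$. Then $L(\F')/L(\F)$ is the restricted product of the spaces $W_x=\bigoplus_{C\ni x}\F'_{x,C}/\F_{x,C}$ with respect to their subspaces $\hat\Q_x=\hat\F'_x/\hat\F_x$. It is locally linearly compact, and $\prod_x\hat\Q_x$ is an open linearly compact subspace.
\item[(A2)] For large $D$, a given lattice lies between $L(\oo_X(-D)^n)$ and $L(\oo_X(D)^n)$, and is closed in their quotient. So for lattices $L\subset L'$ the subquotient topology makes $L'/L$ locally linearly compact. This topology does not depend on $D$, and each $g\in G$ induces a topological isomorphism $L'/L\to gL'/gL$.
\end{itemize}

\begin{lemma}\label{rational}
\begin{enumerate}
\item Let $\F$ be a bundle in $K^n$, and let $g=(g_C)$ and $h=(h_x)$ be families of matrices with $g_C\hat\oo_C^n=\hat\F_C$ and $h_x\hat\oo_x^n=\hat\F_x$. Then $g\in GL_n(\A_{01})$, $h\in GL_n(\A_{02})$ and $gL_0=hL_0=L(\F)$.
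\item For every $g\in GL_n(\A_{01})$ there is a bundle $\F$ in $K^n$ with $gL_0=L(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $D$ with $\oo_X(-D)^n\subset\F\subset\oo_X(D)^n$. The entries of $g_C^{\pm1}$ and $h_x^{\pm1}$ lie in the completed stalks of $\oo_X(D)$, so the entries of $g^{\pm1}$ and $h^{\pm1}$ are adeles. The last claim holds because $g_C\oo_{x,C}^n=h_x\oo_{x,C}^n=\F_{x,C}$.

2. We have $g_C\in GL_n(\hat\oo_C)$ for almost all $C$. Let $\F$ be the sheaf of those $v\in K^n$ that lie in $g_C\hat\oo_C^n$ for all $C$ meeting a given open set. It is coherent and reflexive, hence locally free on the smooth surface $X$ \cite[\S~1]{Ha}. Since $K$ is dense in $K_C$, we have $\hat\F_C=g_C\hat\oo_C^n$, and part~1 applies.
\end{proof}

We call the lattices $L(\F)$ \emph{rational}. By the lemma, they form the orbit of $L_0$ under $GL_n(\A_{01})$.

\subsection{Dimension theories}\label{dimens}

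Let $W$ be a locally linearly compact $k$-vector space. Following M.~Kapranov~\cite{K}, a \emph{dimension theory} on $W$ is an integer-valued function $d$ on the open linearly compact subspaces such that $d(U')-d(U)=\dim_kU'/U$ for $U\subset U'$. Adding constants makes the set $\Dim(W)$ of these functions a $\Z$-torsor. For a closed subspace $Y\subset W$ there is an isomorphism $\Dim(Y)\otimes\Dim(W/Y)\to\Dim(W)$, given by
\begin{equation}\label{tensor}
(d\otimes d')(U)=d(U\cap Y)+d'\bigl((U+Y)/Y\bigr).
\end{equation}

\subsection{Central extension $\tG$}\label{ext1}

For lattices $L,L'$ put
$$
\Dim(L\mid L')=\Dim(L/M)^\vee\otimes\Dim(L'/M),
$$
where $M$ is a lattice contained in both and $\vee$ denotes the dual torsor. Formula~\eqref{tensor} identifies the results for different $M$ and gives associative products
$$
\Dim(L\mid L')\otimes\Dim(L'\mid L'')\lrto\Dim(L\mid L'').
$$
We have $\Dim(L\mid L')=\Dim(L'/L)$ for $L\subset L'$, and $\Dim(L\mid L)=\Z$ via $d\mapsto d(0)$. By (A2), an element $g\in G$ maps $\Dim(L\mid L')$ to $\Dim(gL\mid gL')$, compatibly with products.

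The group $\tG$ consists of the pairs $(g,d)$ with $g\in G$ and $d\in\Dim(L_0\mid gL_0)$, multiplied by the rule
$$
(g,d)(g',d')=(gg',\,d\otimes g(d')).
$$
The projection $\theta\colon\tG\to G$ is a central extension with kernel $\Dim(L_0\mid L_0)=\Z$.

\subsection{Two dimension theories and their difference}\label{euler}

For lattices $L\subset L'$, let $U(L,L')$ and $Y(L,L')$ be the images in $L'/L$ of $L'\cap\A_{02}^n$ and $L'\cap\A_{01}^n$, respectively. For $L\subset L'\subset L''$ the definition gives
\begin{equation}\label{chain}
U(L,L'')\cap(L'/L)=U(L,L'),\qquad U(L,L'')\text{ maps onto }U(L',L'').
\end{equation}
For rational lattices, $U(L,L')=\prod_x\hat\Q_x$ by~\eqref{cap}, and this subspace is open and linearly compact by (A1). The same is then true for all lattices $L\subset L'$: place them between two rational ones and use~\eqref{chain}. Let $\mu_{L,L'}$ be the dimension theory on $L'/L$ that vanishes on $U(L,L')$.

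The next lemma is Weil's description of the cohomology of a sheaf on a curve; compare \cite[Ch.~II]{S}.

\begin{lemma}\label{weil}
Let $\F\subset\F'$ be bundles in $K^n$ and $\Q=\F'/\F$. Let $U$ and $Y$ be the above subspaces of $W=L(\F')/L(\F)$. Then
$$
U\cap Y\simeq H^0(X,\Q),\qquad W/(U+Y)\simeq H^1(X,\Q).
$$
\end{lemma}

\begin{proof}
The sheaf $\Q$ is supported on finitely many curves, and its generic stalks $\Q_C$ have finite length. By~\eqref{cap} and (A1), we have $Y=\bigoplus_C\Q_C$ and $W/U=\bigoplus_xW_x/\hat\Q_x$. Regard $\Q_C$ as a constant sheaf on $C$ and $W_x/\hat\Q_x$ as a sheaf supported at $x$. It suffices to show that
$$
0\lrto\Q\lrto\bigoplus_C\Q_C\lrto\bigoplus_xW_x/\hat\Q_x\lrto0
$$
is exact, since it is then a flasque resolution whose complex of global sections is $Y\to W/U$.

Fix $x$, and choose a function $u$ in the maximal ideal at $x$ that does not vanish identically on any curve of the support through $x$. Then $\bigoplus_{C\ni x}\Q_C=\Q_x[1/u]$ and $W_x=\hat\Q_x[1/u]$. Multiplication by $u$ is injective on $\Q_x\subset W_x$. The modules $\Q_x/u^m\Q_x$ have finite length, so completion does not change them. Hence $\Q_x[1/u]/\Q_x=W_x/\hat\Q_x$, which is exactness at $x$.
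\end{proof}

Both spaces in the lemma are finite-dimensional, so $Y$ is discrete and $W/Y$ is linearly compact. For rational lattices $L\subset L'$, let $\nu_{L,L'}\in\Dim(W)$ be the product~\eqref{tensor} of the dimension theory on $Y$ that vanishes on $0$ and the one on $W/Y$ that vanishes on $W/Y$. Thus
\begin{equation}\label{nuU}
\nu_{L,L'}(U)=\dim_k(U\cap Y)-\dim_kW/(U+Y)=\chi(\Q)=\chi(\F')-\chi(\F).
\end{equation}

\begin{prop}\label{munu}
The elements $\mu_{L,L'}\in\Dim(L\mid L')$ extend uniquely to all pairs of lattices so that $\mu_{L,L'}\otimes\mu_{L',L''}=\mu_{L,L''}$. The elements $\nu_{L,L'}$ extend in the same way to all pairs of rational lattices. Moreover,
\begin{gather}
g(\mu_{L,L'})=\mu_{gL,gL'}\quad\text{for } g\in GL_n(\A_{02}),\notag\\
g(\nu_{L,L'})=\nu_{gL,gL'}\quad\text{for } g\in GL_n(\A_{01}),\notag\\
\nu_{L(\F),L(\F')}=\mu_{L(\F),L(\F')}+\chi(\F')-\chi(\F).\label{diff}
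\end{gather}
\end{prop}

\begin{proof}
For nested lattices, $\mu$ is multiplicative by~\eqref{tensor} and~\eqref{chain}. Formula~\eqref{diff} holds for them by~\eqref{nuU}, so $\nu$ is multiplicative too. The two equivariance formulas hold for them because $g$ preserves $\A_{02}^n$, respectively $\A_{01}^n$.

In general we must put $\mu_{L,L'}=\mu_{M,L}^{-1}\otimes\mu_{M,L'}$ for a lattice $M\subset L\cap L'$, and likewise for $\nu$ with $M$ rational. By the nested case, the result does not depend on $M$ and satisfies all the formulas.
\end{proof}

\section{Second Chern numbers}

\subsection{Central extension $\hG$}\label{ext2}

Embed $\A^*$ in $G$ by $a\mapsto\diag(a,1,\dots,1)$, so that $G=SL_n(\A)\rtimes\A^*$. Let $\delta\colon G\to G$ be the homomorphism
$$
\delta(g)=\diag(\det g,1,\dots,1).
$$
The second central extension of $G$ by $\Z$ is $\hG=\theta^{-1}(SL_n(\A))\rtimes\A^*$, with multiplication
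$$
(u,a)(u',a')=(u\cdot tu't^{-1},\,aa'),
$$
where $t\in\tG$ is any lift of $\diag(a,1,\dots,1)$. The following lemma is all that we need to know about it.

\begin{lemma}\label{subtract}
Let $P\subset\tG\times\tG$ be the subgroup of pairs $(v,t)$ with $\theta(t)=\delta(\theta(v))$. The map
$$
\Phi\colon P\lrto\hG,\qquad \Phi(v,t)=(vt^{-1},\,\det\theta(v)),
$$
is a homomorphism. The element $\Phi(v,t)$ lies over $\theta(v)$, and $\Phi(m,m')=m-m'$ for $m,m'\in\Z$.
\end{lemma}

\begin{proof}
The first component of $\Phi(v,t)\Phi(v',t')$ is
$$
vt^{-1}\cdot t\,(v't'^{-1})\,t^{-1}=vv'(tt')^{-1}.
$$
The other assertions are clear from the formula for $\Phi$.
\end{proof}

\subsection{Canonical splittings}\label{split}

Define sections of $\tG$ over three subgroups of $G$ by
\begin{align*}
s_{12}(g)&=(g,0), & g&\in GL_n(\A_{12}),\\
s_{02}(g)&=(g,\mu_{L_0,gL_0}), & g&\in GL_n(\A_{02}),\\
s_{01}(g)&=(g,\nu_{L_0,gL_0}), & g&\in GL_n(\A_{01}).
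\end{align*}
The first is a homomorphism because $gL_0=L_0$. The other two are homomorphisms by the multiplicativity and equivariance in Proposition~\ref{munu}.

The corresponding sections of $\hG$ are given by $s_{ij}$ on the factor $SL_n(\A_{ij})$ and by the trivial section on the factor $\A_{ij}^*$. In other words,
\begin{equation}\label{hat}
\hat s_{ij}(g)=\bigl(s_{ij}(g\,\delta(g)^{-1}),\,\det g\bigr)=\Phi\bigl(s_{ij}(g),\,s_{ij}(\delta(g))\bigr).
\end{equation}
They are homomorphisms by Lemma~\ref{subtract}. These are the canonical splittings defined in \cite[\S~3.2]{O17}.

\subsection{Second Chern number}\label{chern}

Let $\E$ be a locally free sheaf of rank $n$ on $X$. Choose a basis $e_0$ of its generic stalk, and bases $e_x$ and $e_C$ of its completed stalks at all $x$ and $C$. Write each basis as a column. Define matrices by
$$
e_0=\alpha_xe_x,\qquad e_0=\alpha_Ce_C,\qquad e_x=\alpha_{x,C}e_C,
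$$
and put $\alpha_{02}=(\alpha_x)$, $\alpha_{01}=(\alpha_C)$, $\alpha_{21}=(\alpha_{x,C})$ and $\alpha_{10}=\alpha_{01}^{-1}$. Then $\alpha_{02}\alpha_{21}=\alpha_{01}$.

The map $\varphi\mapsto\varphi(e_0)$ identifies $\F=\E^\vee$ with a bundle in $K^n$. Since $\varphi(e_0)=\alpha_x\varphi(e_x)$, we have $\hat\F_x=\alpha_x\hat\oo_x^n$, and similarly $\hat\F_C=\alpha_C\hat\oo_C^n$. Lemma~\ref{rational} gives $\alpha_{02}\in GL_n(\A_{02})$, $\alpha_{01}\in GL_n(\A_{01})$ and
\begin{equation}\label{same}
\alpha_{02}L_0=\alpha_{01}L_0=L(\F).
\end{equation}
Hence $\alpha_{21}\in GL_n(\A_{12})$, and we can define the canonical lifts
$$
\widehat{\alpha_{02}}=\hat s_{02}(\alpha_{02}),\qquad
\widehat{\alpha_{21}}=\hat s_{12}(\alpha_{21}),\qquad
\widehat{\alpha_{10}}=\hat s_{01}(\alpha_{10}).
$$

\begin{prop}\label{tilde}
For every choice of bases, the following equality holds in $\Z\subset\tG$:
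$$
s_{02}(\alpha_{02})\,s_{12}(\alpha_{21})\,s_{01}(\alpha_{10})=\chi(\oo_X^n)-\chi(\E^\vee).
$$
\end{prop}

\begin{proof}
Put $L=L(\F)$. By~\eqref{same} and the equivariance of $\nu$, the product is
$$
(\alpha_{01},\,\mu_{L_0,L})\,(\alpha_{10},\,\nu_{L_0,\alpha_{10}L_0})=(1,\,\mu_{L_0,L}\otimes\nu_{L,L_0}).
$$
Now $\nu_{L,L_0}=\mu_{L,L_0}+\chi(\oo_X^n)-\chi(\F)$ by~\eqref{diff}, and $\mu_{L_0,L}\otimes\mu_{L,L_0}=0$.
\end{proof}

We denote by $c_2$ the degree over $k$ of the second Chern class, and we use its classical description by sections (a special case of \cite[Th.~14.4]{F}). Namely, if $\sigma_1,\dots,\sigma_{n-1}$ are sections of a bundle $\F$ of rank $n\ge2$ on $X$, and the zero scheme $Z$ of $\sigma_1\wedge\dots\wedge\sigma_{n-1}$ is finite, then $c_2(\F)=\dim_kH^0(Z,\oo_Z)$.

\begin{lemma}\label{count}
For every locally free sheaf $\F$ of rank $n$ on $X$,
$$
\chi(\oo_X^{n-1}\oplus\det\F)-\chi(\F)=c_2(\F).
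$$
\end{lemma}

\begin{proof}
For $n=1$ both sides vanish, so let $n\ge2$. Extending scalars to $k(t)$ changes neither side, so we may assume that $k$ is infinite. If $\F$ is replaced by its twist $\F(m)$ by a power of a very ample line bundle, both sides become polynomials in $m\in\Z$. It suffices to compare them for large $m$. So we may also assume that $\F$ is generated by $V=H^0(X,\F)$.

The matrices of size $n\times(n-1)$ with rank less than $n-1$ have codimension two. Hence the locus in $X\times V^{n-1}$ where the $n-1$ sections are dependent has codimension two, and its general fibre over $V^{n-1}$ is finite or empty. Thus we can choose $\sigma_1,\dots,\sigma_{n-1}\in V$ such that $\sigma=\sigma_1\wedge\dots\wedge\sigma_{n-1}$ has a finite zero scheme $Z$. Consider the sequence
$$
0\lrto\oo_X^{n-1}\xrightarrow{\ (\sigma_i)\ }\F\xrightarrow{\ \sigma\wedge\ }\det\F\lrto(\det\F)|_Z\lrto0.
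$$
It is exact at the last two terms by the definition of $Z$, and it is exact off $Z$. In particular, the first map is injective. A local section of $\F$ killed by $\sigma\wedge$ has the form $\sum f_i\sigma_i$ with $f_i$ regular off $Z$, and the $f_i$ extend across $Z$ because $X$ is normal. So the sequence is exact. Taking Euler characteristics, we find that the left side of the lemma equals $\dim_kH^0(Z,\oo_Z)=c_2(\F)$.
\end{proof}

\begin{Th}[Osipov~\cite{O17} for perfect $k$]\label{Chern}
Let $X$ be a smooth projective surface over a field $k$, and let $\E$ be a locally free sheaf of rank $n$ on $X$.
\begin{enumerate}
\item The product $\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}$ lies in $\Z\subset\hG$ and is the same for all choices of the bases $e_0$, $e_x$, $e_C$.
\item This integer is $c_2(\E)$.
\end{enumerate}
\end{Th}

\begin{proof}
The matrices $\delta(\alpha_{02})$, $\delta(\alpha_{21})$, $\delta(\alpha_{10})$ are the transition matrices of $\det\E\oplus\oo_X^{n-1}$, for the bases formed by the exterior products of the chosen bases of $\E$ and the standard basis of $\oo_X^{n-1}$. Apply Proposition~\ref{tilde} to this sheaf and to $\E$, and put $\F=\E^\vee$. By~\eqref{hat} and Lemma~\ref{subtract},
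\begin{align*}
\widehat{\alpha_{02}}\,\widehat{\alpha_{21}}\,\widehat{\alpha_{10}}
&=\Phi\bigl(\chi(\oo_X^n)-\chi(\F),\ \chi(\oo_X^n)-\chi(\det\F\oplus\oo_X^{n-1})\bigr)\\
&=\chi(\det\F\oplus\oo_X^{n-1})-\chi(\F).
\end{align*}
This integer does not involve the bases. By Lemma~\ref{count} it equals $c_2(\E^\vee)=c_2(\E)$.
\end{proof}

\begin{nt}
By the Riemann--Roch theorem, the integer in Proposition~\ref{tilde} equals $-\frac12K_X\cdot c_1(\E)-\mathrm{ch}_2(\E)$, where $K_X$ is the canonical class. This agrees with the value obtained in~\cite{O22} from the self-duality of $\A$. Since our proof does not use the Riemann--Roch theorem, Theorem~\ref{Chern} remains available for adelic proofs of that theorem.
\end{nt}

\end{document}
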